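\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Estimate}{Estimate}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\begin{center}
{\Large\bf Stationary rigidity of Myers/Korotkin-Nicolai black holes without axisymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Peraza and Reiris proved that the static Myers/Korotkin-Nicolai (MKN) black holes with $L/m<4$ have no rotating axisymmetric stationary deformations, and asked whether non-axisymmetric ones exist. We prove that they do not. A smooth stationary vacuum black hole that is close to such a solution on a compact set, and whose ergoregion lies in that set, is static. We assume no symmetry other than stationarity, no analyticity and no asymptotic form for the metric. For arbitrary $L/m$ we prove that every such deformation is static or axisymmetric. Both results rest on a staticity theorem for complete solutions with toroidal ends.
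\end{abstract}

\section{Introduction}

Two kinds of result reduce the study of asymptotically flat stationary black holes to symmetric situations. Rigidity theorems say that a rotating horizon forces axisymmetry, and staticity theorems say that a non-rotating horizon forces staticity. Their global versions use asymptotic flatness, from the classical ones \cite{SW} to the recent ones for smooth metrics \cite{HLLZ,Radu}. They therefore do not apply to the MKN black holes, which are asymptotically Kasner.

Peraza and Reiris \cite{PR} discovered that some MKN black holes cannot be set rotating within the axisymmetric class. The first open problem of their article is whether this obstruction can be avoided by giving up axisymmetry. Here we show that it cannot, over the whole range of parameters covered by their theorem.

\subsection{Static Periodic Black Holes}

The solutions of Myers \cite{Myers} and Korotkin and Nicolai \cite{KN} are
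\[
\fg_0=-e^{U}dt^2+e^{-U}\big(e^{2k}(d\rho^2+dz^2)+\rho^2d\varphi^2\big).
\]
The function $U$ is the sum, with constant counterterms, of the translates by $z\mapsto z+jL$, $j\in\mathbb Z$, of the Schwarzschild potential
\[
U_S=\ln\frac{R_++R_--2m}{R_++R_-+2m},\qquad R_\pm=\sqrt{\rho^2+(z\pm m)^2},\qquad L>2m>0 .
\]
It is harmonic for the Euclidean metric, and $U=\alpha\ln\rho+O(1)$ as $\rho\to\infty$, with $\alpha=4m/L$. We identify $z$ with $z+L$. The slice $\Sigma=\{t=0\}$ is then an open solid torus minus an open ball. Its boundary $S$ is the bifurcation sphere of a non-degenerate horizon, across which $\fg_0$ extends smoothly (see \cite{KN,GH}). Put $T_0=\partial_t$ and $u_0=e^U$. We will use two facts.

\begin{enumerate}
\item[(F1)] The point $p_0=\{\rho=0,\ z=L/2\}$ is a non-degenerate critical point of $u_0$, of signature $(+,+,-)$. It is critical by symmetry. On the axis $U_S=\ln\frac{|z|-m}{|z|+m}$ has negative second derivative, so $U_{zz}(p_0)<0$. Harmonicity and axisymmetry make the other two eigenvalues positive.

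\item[(F2)] For $c>u_0(p_0)$, the set $\{u_0\ge c\}$ is diffeomorphic to $T^2\times[0,\infty)$, its boundary is a regular level set, and the $\varphi$-circles are not contractible in it. This follows from $\partial_\rho U>0$ for $\rho>0$. In the metric $e^{2k}(d\rho^2+dz^2)+\rho^2d\varphi^2$, the flux of $\ln(\rho/u_0)$ through the boundary, towards infinity, is
\[
2\pi\int_0^L(1-\rho\,\partial_\rho U)\,dz=2\pi(L-4m).
\]
\end{enumerate}

\subsection{Stationary Perturbations}

Fix an open neighbourhood $\mathcal M$ of $\Sigma$, including $S$, in the extended MKN spacetime. A \emph{stationary black hole on $\Sigma$} is a smooth vacuum metric $\fg$ on $\mathcal M$, with a Killing field $T$, such that:
\begin{enumerate}
\item[(a)] $\Sigma$ is spacelike and its induced metric is complete;
\item[(b)] $T$ is tangent to $S$, and the two null hypersurfaces orthogonal to $S$ are non-expanding near $S$;
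\item[(c)] $T$ is transverse to $\Sigma\setminus S$, and timelike outside a compact subset of $\Sigma$.
\end{enumerate}
Condition (b) says that $S$ is the bifurcation sphere of the horizon. The horizon may rotate, and there may be an ergoregion. The \emph{exterior} is the spacetime $\R\times(\Sigma\setminus S)$ obtained by flowing along $T$.

The black hole is \emph{static} if its exterior is isometric to $\R\times(\Sigma\setminus S)$ with a metric $-u\,dt^2+h$, where $u$ and $h$ do not depend on $t$ and $\partial_t$ generates the horizon. It is \emph{axisymmetric} if its exterior has a Killing field that commutes with $T$, has $2\pi$-periodic flow and has a non-empty axis.

Pairs $(\fg,T)$ carry the topology of smooth convergence on compact subsets of $\mathcal M$. A neighbourhood of $(\fg_0,T_0)$ thus controls only finitely many derivatives on one compact set. It places no restriction on the asymptotics.

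\subsection{Main results}

The first theorem deals with non-rotating horizons. It is not perturbative.

\begin{Theorem}\label{T1}
Let $\Sigma$ be a connected, oriented, spacelike hypersurface with compact boundary in a vacuum $3+1$ spacetime. Suppose that $\Sigma$ is complete and that, outside a compact set, it is a finite union of copies of $T^2\times[0,\infty)$. If a Killing field $X$ vanishes on $\partial\Sigma$ and is timelike on $\Sigma\setminus\partial\Sigma$, then $X^\flat\wedge dX^\flat=0$ along $\Sigma$.
\end{Theorem}

The second theorem holds for all values of $L/m$.

\begin{Theorem}\label{T2}
Let $(\fg_0,T_0)$ be a MKN black hole and let $\mathcal K\subset\Sigma$ be compact. There is a neighbourhood of $(\fg_0,T_0)$ in which every stationary black hole with $T$ timelike on $\Sigma\setminus\mathcal K$ is static or axisymmetric.
\end{Theorem}

Our main result is the following.

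\begin{Theorem}\label{T3}
Let $(\fg_0,T_0)$ be a MKN black hole with $L/m<4$ and let $\mathcal K\subset\Sigma$ be compact. There is a neighbourhood of $(\fg_0,T_0)$ in which every stationary black hole with $T$ timelike on $\Sigma\setminus\mathcal K$ is static.
\end{Theorem}

So a continuous family of stationary black holes through such a MKN solution, with ergoregions in a fixed compact set, is static for small values of the parameter. By Proposition 1 of \cite{PR}, this applies in particular when the distance between the poles along the axis is less than $1/12$ of the square root of the horizon area.

Let us compare with earlier work. The theorem of \cite{PR} assumes axisymmetry, global Weyl-Papapetrou coordinates, and completeness of an auxiliary two-dimensional metric. We assume none of these. Their notion of continuity is weaker than ours, since it involves only $L/m$, but that ratio is not defined without axisymmetry. In its place we ask for continuity on compact sets and that no ergoregion comes in from infinity. The later articles \cite{KP,OP}, like the earlier \cite{PRO}, are numerical and stay within the axisymmetric class. Static black holes without symmetry were classified by Reiris \cite{R1}. Complete stationary solutions without horizons were treated by Anderson \cite{And}.

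\subsection{Physical interpretation of results}

The following picture is heuristic and is not used in the proofs. In the Kasner region, an observer circling the axis with angular velocity $\Omega$ has speed $|\Omega|\rho/u_0\sim|\Omega|\rho^{1-\alpha}$. When $\alpha>1$, that is $L/m<4$, this speed is bounded. The generator of a slowly rotating horizon should then be timelike in the whole exterior, as Hawking and Reall observed for black holes in anti-de Sitter space \cite{HR}. In the frame that rotates with the horizon there would be no ergoregion, and Theorem \ref{T1} would apply. The work lies in justifying this with no asymptotic assumption.

\subsection{Outlook and open problems}

Theorem \ref{T3} says nothing about $L/m\ge4$. For $L/m>4$ there is numerical evidence for rotating deformations \cite{PRO,KP}, and Theorem \ref{T2} shows that those near a MKN solution, with ergoregion in a fixed compact set, must be axisymmetric. The restriction to one horizon appears to be essential, in view of the counter-rotating pairs found numerically in \cite{OP}. We do not address uniqueness within the static class, nor deformations whose ergoregions come in from infinity.

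\section{Proof of the main results}

\subsection{Proof of Theorem \ref{T1}}

Let $X$ be a Killing field that is timelike along a spacelike hypersurface. Flowing along $X=\partial_t$ from the hypersurface $\{t=0\}$, we write
\[
\fg=-u(dt+\theta)^2+h,\qquad g=uh,\qquad \omega=u^2*d\theta,\qquad W=|\omega|^2/u^2 .
\]
Norms, volumes and operators refer to $g$ unless otherwise stated. The vacuum equations are \cite{Ger}
\begin{equation}\label{RE}
d\omega=0,\qquad \Delta\ln u=-W,\qquad \Ric=\frac{du\otimes du+\omega\otimes\omega}{2u^2}\ge0 .
\end{equation}
The field $X$ is hypersurface orthogonal exactly when $\omega=0$. The induced metric $\gamma=h-u\theta^2$ is positive definite, so
\begin{equation}\label{SP}
h\ge\gamma,\qquad |\theta|<1/u .
\end{equation}
Hence $d(\theta\wedge\omega)=W\,dV$ and $|\theta\wedge\omega|\le\sqrt W$. Let $\zeta$ be a compactly supported Lipschitz function on a region $D$. Stokes' theorem and Cauchy-Schwarz give
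\begin{equation}\label{CA}
\int_D\zeta^2W\le\Big|\int_{\partial D}\zeta^2\,\theta\wedge\omega\Big|+2\Big(\int_D|\nabla\zeta|^2\Big)^{1/2}\Big(\int_D\zeta^2W\Big)^{1/2}.
\end{equation}

We need cut-off functions of small energy. Let $E\cong T^2\times[0,\infty)$ be an end on which $X$ is timelike and $\gamma$ is complete, and let $d=\mathrm{dist}_g(\cdot,\partial E)$. The constants in the four estimates below may depend on the solution. We will use a standard consequence of the maximum principle and Laplacian comparison (see \cite{R2}, Lemma 3.2): if $g$ is complete on $E$, then
\begin{equation}\label{KO}
\psi\ge0\ \text{ and }\ \Delta\psi\ge a\psi^2\ \text{ with } a>0\quad\Longrightarrow\quad \psi\le C/d^2 .
\end{equation}

The gradient bound in the first estimate is Anderson's \cite{And}. The completeness argument is in the style of Fischer-Colbrie \cite{FC}, and the static case is in \cite{R1}.

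\begin{Estimate}\label{E1}
The metric $g$ is complete on $E$, and $|\nabla\ln u|\le C/d$.
\end{Estimate}

\begin{proof}
Suppose that $g$ is incomplete. Take shortest segments from $\partial E$ to the outer boundaries of a compact exhaustion. Their lengths are bounded, and a subsequence converges to a minimizing geodesic of finite length that leaves every compact set. Let $x$ be the length that remains along this geodesic, and let $w=\frac12\ln u$. By \eqref{RE}, the Ricci curvature in the tangent direction is at least $2w'^2$. The second variation formula therefore gives
\[
\int w'^2\phi^2\,dx\le\int\phi'^2\,dx
\]
for all compactly supported $\phi$. Fix a small $x_0$. Take $\phi=\sqrt x$ on $[\epsilon,x_0]$, cut off linearly on $[\epsilon/2,\epsilon]$ and on $[x_0,2x_0]$. We get $\int_\epsilon^{x_0}w'^2x\,dx\le\frac14\ln(1/\epsilon)+C$. By Cauchy-Schwarz, $|w(\epsilon)|\le\frac34\ln(1/\epsilon)$ for small $\epsilon$. The $h$-length $\int e^{-w}dx$ of the geodesic is then finite. This contradicts $h\ge\gamma$.

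Locally $\omega=d\chi$, and $(\chi,u)$ is a harmonic map into the hyperbolic plane with pull-back metric $2\Ric$. The Bochner formula for its energy density $e=|\nabla\ln u|^2+W$ gives $\frac12\Delta e\ge2|\Ric|^2\ge e^2/6$. Now apply \eqref{KO}.
\end{proof}

The next estimate uses the ball covering argument of Liu \cite{Liu}.

\begin{Estimate}\label{E2}
There is an increasing compact exhaustion $E_j$ of $E$, with $\partial E_j=\partial E\cup F_j$ and $F_j$ smooth and connected, with the following property. If $|\nabla v|\le C/d$, then the oscillation of $v$ on $F_j$ is bounded independently of $j$.
\end{Estimate}

\begin{proof}
For large $r$, a regular level set of a smoothing of $d$ gives a closed surface in $\{|d-r|\le2\}$ that is homologous to $\partial E$. As $H_2(E;\mathbb Z_2)=\mathbb Z_2$, one of its components $F$ is itself homologous to $\partial E$. These components, for a rapidly increasing sequence of values of $r$, are the $F_j$.

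Let $x_1,\dots,x_n$ be a maximal $r/4$-separated subset of $F$. The balls $B(x_i,r/4)$ cover the connected set $F$, and $|\nabla v|\le2C/r$ on them. So it suffices to bound $n$ independently of $r$.

Cover $\{d=1\}$ by closed sets $U_1,\dots,U_N$ of diameter less than $2$. Let $C_a$ be the set of points having a shortest segment to $\partial E$ that passes through $U_a$. If $x,y\in C_a$, then $\mathrm{dist}(x,y)<d(x)+d(y)$. A shortest curve from $x$ to $y$ therefore avoids $\partial E$ and is a geodesic.

The balls $B_i=B(x_i,r/8)$ are disjoint. Assign to each $i$ an index $a$ with $\vol(B_i\cap C_a)\ge\vol(B_i)/N$. Suppose that $n_a$ of the balls have index $a$. Let $B_l$ be one of least volume among them, and pick $x\in B_l\cap C_a$. All the sets $B_i\cap C_a$ are reached from $x$ by interior minimizing geodesics of length at most $3r$. Bishop-Gromov comparison, applied twice, gives
\[
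\frac{n_a}{N}\vol(B_l)\le24^3\,\vol B(x,r/8)\le24^3\,\vol B(x_l,r/4)\le 8\cdot24^3\,\vol(B_l).
\]
Thus $n\le8\cdot24^3N^2$.
\end{proof}

Let $\zeta_j$ be the harmonic function on $E_j$ equal to $1$ on $\partial E$ and to $0$ on $F_j$, extended by zero. Put
\[
c_j=\int_{E_j}|\nabla\zeta_j|^2=\int_{\partial E}|\nabla\zeta_j|=\int_{F_j}|\nabla\zeta_j| .
\]
The third estimate says that $E$ is parabolic. Its proof uses the level set method of Munteanu and Wang \cite{MW}. See \cite{YZ} for its use with level sets of positive genus.

\begin{Estimate}\label{E3}
The functions $\zeta_j$ increase to $1$, and $c_j\to0$.
\end{Estimate}

\begin{proof}
The $\zeta_j$ increase to a harmonic function $\zeta\le1$. If $\zeta\equiv1$, boundary elliptic estimates give $c_j\to0$. Suppose instead that $a=\inf\zeta<1$. By the maximum principle $(\zeta-a)/(1-a)\ge\zeta_j$ for all $j$, which forces $a=0$. Hence $\min_{F_j}\zeta\to0$. The Cheng-Yau estimate \cite{CY} gives $|\nabla\ln\zeta|\le C/d$, so $\max_{F_j}\zeta\to0$ by Estimate \ref{E2}. Thus $\zeta\to0$ at infinity, and the level sets $\Gamma_s=\{\zeta=s\}$, $0<s<1$, are compact.

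Put $w=|\nabla\zeta|$ and $I(s)=\int_{\Gamma_s}w^2$. The flux $\int_{\Gamma_s}w$ is constant and $w\le C\zeta/d$. Therefore $I(s)\to0$ as $s\to0$.

A regular level set has no spherical component. Indeed, since $\pi_2(E)=0$, such a sphere would bound a compact region, on which $\zeta$ would be constant. So its Euler characteristic is non-positive. Let $\nu=\nabla\zeta/w$. Let $A$, $H$ and $K_\Gamma$ be the second fundamental form, mean curvature and Gauss curvature of the level set, and let $R$ be the scalar curvature of $g$. The Bochner formula and the Gauss equation give, where $w>0$,
\[
\frac{\Delta w}{w}\ge|A|^2+\Ric(\nu,\nu)=H^2-2K_\Gamma+R-\Ric(\nu,\nu)\ge H^2-2K_\Gamma .
\]
Also $\Delta\sqrt{w^2+\epsilon}\ge0$ for every $\epsilon>0$, so $\Delta w$ is a non-negative measure. For $\phi\in C^\infty_c(0,1)$ the coarea formula gives $\int\phi(\zeta)\Delta w=\int\phi''I\,ds$. Thus $I$ extends from the regular values to a convex function. By Gauss-Bonnet, $I''\ge\int_{\Gamma_s}H^2$ in the sense of measures.

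At regular values $I'=\int_{\Gamma_s}\partial_\nu w=-\int_{\Gamma_s}Hw$, so $I'^2\le I\int_{\Gamma_s}H^2$. It follows that $\ln I$ is convex on each interval where $I>0$. A convex function on a bounded interval is bounded below. Hence $I$ is bounded below by a positive constant on $(0,1)$, a contradiction.
\end{proof}

Inserting $\zeta_j$ in \eqref{CA} and letting $j\to\infty$, we obtain
\begin{equation}\label{WE}
\int_EW\le\Big|\int_{\partial E}\theta\wedge\omega\Big| .
\end{equation}

The last estimate is needed only for Theorems \ref{T2} and \ref{T3}. It replaces the monotonicity argument for $z$-averages in \cite{PR}.

\begin{Estimate}\label{E4}
Let $\nu$ be the unit normal to $\partial E$ pointing into $E$. Suppose that $\Delta v\ge0$, that $|\nabla v|\le C/d$, and that
\[
b:=\int_{\partial E}\partial_\nu v+\int_E\Delta v<0 .
\]
Then $v\to-\infty$ at infinity, and $v\le\max_{\partial E}v$ on $E$.
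\end{Estimate}

\begin{proof}
Green's identity gives
\[
\int_{F_j}v|\nabla\zeta_j|-\int_{\partial E}v|\nabla\zeta_j|=\int_{\partial E}\partial_\nu v+\int_{E_j}\zeta_j\Delta v\le b .
\]
So $\min_{F_j}v\le\max_{\partial E}v+b/c_j\to-\infty$. By Estimate \ref{E2}, $\max_{F_j}v\to-\infty$. Both claims follow from the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\delta$ be the $\gamma$-distance to $\partial\Sigma$. Let $\zeta$ equal $\zeta_j$ on each end, $0$ where $\delta\le\epsilon^2$, $\ln(\delta/\epsilon^2)/\ln(1/\epsilon)$ where $\epsilon^2\le\delta\le\epsilon$, and $1$ elsewhere.

Let $N$ be the length of the component of $X$ normal to $\Sigma$. Then $\sqrt u\,dV_h=N\,dV_\gamma$. As $h\ge\gamma$,
\[
|\nabla\zeta|^2dV=\sqrt u\,|d\zeta|_h^2\,dV_h\le N|d\zeta|^2_\gamma\,dV_\gamma .
\]
Since $X$ vanishes on $\partial\Sigma$, we have $N=O(\delta)$. The region $\{\delta\le\epsilon\}$ therefore contributes $O(1/|\ln\epsilon|)$ to $\int|\nabla\zeta|^2$. Each end contributes its $c_j$. There is no boundary term in \eqref{CA}, so $\int\zeta^2W\le4\int|\nabla\zeta|^2$. Letting $\epsilon\to0$ and $j\to\infty$ gives $W=0$.
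\end{proof}

\subsection{Proof of Theorem \ref{T2}}

From now on $(\fg,T)$ lies in a neighbourhood of $(\fg_0,T_0)$, which we shrink finitely many times. We write $o(1)$ for quantities that tend to zero as $(\fg,T)\to(\fg_0,T_0)$. We use three extension theorems for Killing fields.

\begin{enumerate}
\item[(K1)] (\cite{AIK}, Theorem 1.1.) Suppose that the two null hypersurfaces orthogonal to a spacelike sphere in a smooth vacuum spacetime are non-expanding. Then near the sphere there is a non-trivial Killing field tangent to their generators.
\item[(K2)] (\cite{IK}, Theorem 1.2.) In a smooth vacuum spacetime, let $f(p)=0$ and $df(p)\ne0$. Suppose that the Hessian of $f$ at $p$ is negative on every null vector $V\neq0$ with $V(f)=0$. Then a Killing field on $\{f<0\}$ extends as a Killing field to a neighbourhood of $p$.
\item[(K3)] (\cite{MzH,Nom}.) The reduced data $g,u,\omega$ of a timelike Killing field are analytic in $g$-harmonic coordinates. On a simply connected analytic Riemannian manifold, a Killing field defined on a connected open set extends globally.
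\end{enumerate}
The idea of crossing a thin ergoregion by unique continuation, and then using analyticity, comes from \cite{AIK2}.

Along $S$, let $e_0$ be the future unit normal to $\Sigma$, and let $e_1$ be the unit normal to $S$ pointing into $\Sigma$. We use the coordinates $(x^0,x^1,y)\mapsto\exp_y(x^0e_0+x^1e_1)$, $y\in S$. They exist on a fixed box and depend continuously on $\fg$. Put
\[
x^0=r\sinh\tau,\quad x^1=r\cosh\tau,\quad B=\partial_\tau,\quad \mathcal T(r_1)=\{0<r<r_1,\ |\tau|<1\}.
\]
The flow of $T$ preserves $S$ and commutes with the normal exponential map. Hence
\begin{equation}\label{TF}
T=a(y)\,\partial_\tau+T_S,
\end{equation}
where $T_S$ is a vector field on $S$. For the MKN solution, $T_S=0$ and $a$ is the surface gravity $\kappa_0>0$. So in general $T_S=o(1)$ and $a=\kappa_0+o(1)$. Note that $[T,B]=0$.

\begin{Proposition}\label{P1}
There is $r_0>0$, independent of $(\fg,T)$, such that $B$ is a timelike Killing field on $\mathcal T(r_0)$.
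\end{Proposition}

\begin{proof}
We have $\fg=-(dx^0)^2+(dx^1)^2+\fg|_S+O(|x|)$ uniformly, so $B$ is timelike for small $r$. Let $f=r^2=(x^1)^2-(x^0)^2$. At a point with $\tau=0$, a null vector $V\ne0$ with $V(f)=0$ has $V^1=0$, and its components are bounded by $C|V^0|$. Therefore
\[
\mathrm{Hess}\,f(V,V)\le(-2+Cr)(V^0)^2<0
\]
for $0<r\le r_0$, with a uniform $r_0$.

The field given by (K1) is tangent to both families of generators, so it vanishes on $S$. Its flow boosts the normal planes, at a rate that is constant because its derivative is parallel along $S$. Hence it is a non-zero constant multiple of $B$, and $B$ is Killing near $S$.

Let $r_*\le r_0$ be maximal such that $B$ is Killing on $\mathcal T(r_*)$, and suppose that $r_*<r_0$. By (K2) there is a Killing extension near each point of $\{r=r_*,\tau=0\}$. This extension and $B$ are Jacobi fields along the radial geodesics, and they agree for $r<r_*$. So they coincide. By compactness of $S$, $\mathcal L_B\fg=0$ on $\{\tau=0,\ r<r_*+\epsilon\}$ for some $\epsilon>0$. The tensor $\mathcal L_B\fg$ is $T$-invariant, and by \eqref{TF} every $T$-orbit in $\mathcal T(r_0)$ crosses $\tau=0$ at constant $r$. This contradicts the maximality of $r_*$.
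\end{proof}

We take $r_0$ so small that $\Sigma$, which is tangent to $\{x^0=0\}$ along $S$, crosses $\mathcal T(r_0)$ as a graph $\tau=O(r)$. Flowing along $T$, we regard $\mathcal T=\{0<r<r_0,\ \tau\in\R\}$ as a part of the exterior. Fix $y_0\in S$, and define on $\mathcal T$
\[
\kappa=a(y_0),\qquad K=\kappa B,\qquad Z=T-K .
\]
The field $K$ generates the horizon, and $Z=o(1)$.

\begin{Proposition}\label{P2}
Suppose that $K$ extends to a Killing field that is timelike on the whole exterior, and that each of its orbits crosses $\Sigma$ exactly once. Then the black hole is static.
\end{Proposition}

\begin{proof}
In this proof $u,\theta,h$ are the reduced data of $K$. Theorem \ref{T1} gives $d\theta=0$. It remains to show that $\theta$ is exact, that is, that its period $P$ on a generator $\sigma$ of $\pi_1(\Sigma)=\mathbb Z$ vanishes. A change of the coordinate $t$ then removes $\theta$.

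The function $\ln u$ is harmonic and tends to $-\infty$ at $S$, so its flux towards infinity is positive. Estimate \ref{E4}, with $v=-\ln u$, shows that $u\to\infty$ at infinity.

Consider the Ricci-flat Riemannian metric $u\,dt^2+h$, with $t$ of period $2\pi/\kappa$. It extends smoothly over $S$. Indeed, $\fg(B,B)$, $\fg(B,\partial_{y^A})$ and $\fg(\partial_{y^A},\partial_{y^B})$ are smooth and boost invariant near $S$, so they are smooth functions of $(r^2,y)$. With the Gauss lemma, this gives $u=\kappa^2r^2(1+O(r^2))$ and $h=dr^2+h_{AB}\,dy^Ady^B$, with coefficients smooth in $(r^2,y)$. We obtain a complete Ricci-flat $4$-manifold $\mathcal N$. It is not flat, since it contains the totally geodesic sphere $S$.

Let $\hat{\mathcal N}$ be the cover induced by the universal cover of $\Sigma$. It contains no line. Otherwise, by the Cheeger-Gromoll theorem \cite{CG}, it would be the product of $\R$ with a Ricci-flat $3$-manifold, and hence flat. Fix a large $\Lambda$. Since $\{u\le\Lambda\}\subset\mathcal N$ is compact, there is $R$ such that $u>\Lambda$ at the midpoint of every minimizing segment of length $2R$ in $\hat{\mathcal N}$. If not, translates of longer and longer segments would converge to a line.

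The form $\theta$ is exact on a collar of $S$, so we may modify it there to vanish near $S$. It is then bounded on $\mathcal N$, and by \eqref{SP} its norm is at most $\Lambda^{-1/2}$ where $u>\Lambda$. A minimizing segment from a fixed $x\in\hat{\mathcal N}$ to $\sigma^nx$ has length at most $nC_0$. Integrating $\theta$ along it,
\[
n|P|\le CR+nC_0\Lambda^{-1/2}.
\]
Letting $n\to\infty$ and then $\Lambda\to\infty$ gives $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\epsilon>0$ such that $\{u_0\le3\epsilon\}$ is a collar of $S$ inside $\{r<r_0/2\}$, with no critical point of $u_0$ outside $S$. The field $T$ is timelike on $\{u_0\ge\epsilon\}$: in $\mathcal K$ by closeness, and outside $\mathcal K$ by hypothesis. From now on $u,\theta,h,g,\omega$ are the reduced data of $T$. The shell $\mathcal A=\{\epsilon<u_0<3\epsilon\}$ contains a sphere on which $u=2\epsilon$. Let $D\subset\Sigma$ be the closed region outside this sphere.

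As $[Z,T]=0$, the field $Z$ projects along $T$ to a vector field $Y_Z$ on $\mathcal A$ that preserves $g$, $u$ and $\omega$. If $Y_Z=0$, then $Z$ is a Killing field parallel to $T$, so it is a constant multiple of $T$. The same is then true of $K$ on $\mathcal T$. Since $K\neq 0$, it extends to a timelike field on the whole exterior, and the black hole is static by Proposition \ref{P2}. Assume from now on that $Y_Z\neq0$.

\smallskip
\emph{Step 1: extension to the universal cover.} By (K3), $Y_Z$ extends from a lift of $\mathcal A$ to the universal cover of $\{u_0>\epsilon\}$, and it still preserves $g,u,\omega$. By (F1), $u$ has a non-degenerate critical point $p$ near $p_0$, of signature $(+,+,-)$. Fix a lift $\hat p$.

A Killing field that preserves $u$ vanishes at $\hat p$. Its derivative there commutes with the Hessian of $u$, so it is an infinitesimal rotation about the negative eigenline. A Killing field is determined by its value and derivative at one point. Hence the Killing fields preserving $u$ form a one-dimensional space.

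Write $Y_Z=\Omega Y$, where $\nabla Y(\hat p)$ is the rotation of unit speed that is close to $\nabla\partial_\varphi(p_0)$. The pair $(Y,\nabla Y)$ solves a linear ordinary differential equation along curves, whose coefficients are given by the connection and curvature of $g$. Therefore
\begin{equation}\label{YC}
Y=\partial_\varphi+o(1)\quad\text{in $C^1$ on compact sets of the cover.}
\end{equation}
Since $Y_Z=o(1)$ on $\mathcal A$, also $\Omega=o(1)$.

\smallskip
\emph{Step 2: $Y$ is periodic and single valued.} The cover $\hat D$ of $D$ is $h$-complete. The field $Y$ is Killing for $h$ and tangent to $\partial\hat D$, so its flow $\phi_s$ is complete. The differential of $\phi_s$ at $\hat p$ is the rotation by the angle $s$. Hence the flow has minimal period $2\pi$.

A deck transformation maps $Y$ to a multiple of itself with the same minimal period, that is, to $\pm Y$. By \eqref{YC} the sign is $+$. So $Y$ descends to $D$.

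\smallskip
\emph{Step 3: lift to the spacetime.} The form $\mathcal L_Y\theta$ is closed, because $Y$ preserves $d\theta=u^{-2}*\omega$. It is therefore cohomologous to its average over the flow, which is $(\phi_{2\pi}^*\theta-\theta)/2\pi=0$. Write $\mathcal L_Y\theta=-df$ with $f(p)=0$. The average of $f$ over the flow has zero differential and vanishes at $p$, so it vanishes everywhere. Thus
\[
\Phi=Y+f\,\partial_t
\]
is a Killing field on $\R\times D$. It commutes with $T$, has $2\pi$-periodic flow, and vanishes over $p$.

Over $\mathcal A\cap D$ the Killing field $Z-\Omega\Phi$ is parallel to $T$, so it equals $cT$ for a constant $c$. Equivalently,
\begin{equation}\label{KE}
K=(1-c)T-\Omega\Phi .
\end{equation}
Since $\Omega\ne0$, this identity extends $\Phi$ to $\mathcal T$, and $K$ to the whole exterior. By \eqref{TF}, the components of $\Phi$ in $\mathcal T$ do not depend on $r$. Its flow is $2\pi$-periodic for $r>r_0/2$, and hence for all $r$. The black hole is axisymmetric.
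\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $L/m<4$. We keep the notation of the previous proof, and we may assume that $Y_Z\ne0$. On $D$ define
\[
\rho=|Y|,\qquad s=\rho/u .
\]
For the MKN solution, $\rho$ is the Weyl-Papapetrou coordinate. The main step is a bound on $s$ that is uniform in the deformation.

\begin{Proposition}\label{P3}
There is $C_*$, independent of $(\fg,T)$, such that $s\le C_*$ on $D$.
\end{Proposition}

\begin{proof}
Fix $c_1>u_0(p_0)$. By (F2), the level set $\{u=c_1\}$ has a component that is a torus close to $\{u_0=c_1\}$. Let $E\cong T^2\times[0,\infty)$ be the closed region outside it. This region is invariant under the flow of $Y$, and the orbits in it are all freely homotopic in $E$. By \eqref{YC} and (F2), the orbits on $\partial E$ are not contractible in $E$. So $Y$ has no zeros in $E$.

We first check that $\ln\rho$ is harmonic, by the usual circularity argument. The form $\omega$ is closed and $Y$-invariant, so $\omega(Y)$ is constant. It vanishes at $p$, and hence everywhere. Then \eqref{RE} gives $\Ric(Y,\cdot)=0$. For a Killing field this means that $*dY^\flat$ is closed. The same argument now gives $(*dY^\flat)(Y)=0$. Thus $Y$ is hypersurface orthogonal, and $|\nabla Y|^2=2|\nabla\rho|^2$. The Bochner identity $\frac12\Delta\rho^2=|\nabla Y|^2$ becomes $\Delta\ln\rho=0$.

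Let $\psi=|\nabla\ln\rho|^2$. Since $\nabla_YY=-\rho\nabla\rho$, the Hessian of $\ln\rho$ takes the value $\psi$ on the unit vector $Y/\rho$. The Bochner formula gives $\Delta\psi\ge2\psi^2$, so $|\nabla\ln\rho|\le C/d$ by \eqref{KO}. With \eqref{RE} and Estimate \ref{E1}, we find that $v=\ln s$ satisfies
\[
\Delta v=W\ge0,\qquad|\nabla v|\le C/d\qquad\text{on }E .
\]

For the MKN solution $\theta$ and $\omega$ vanish. By \eqref{WE}, then, $\int_EW=o(1)$. This is the step where closeness on a compact set controls the whole end. Together with \eqref{YC} and (F2), it gives
\[
\int_{\partial E}\partial_\nu v+\int_E\Delta v=2\pi(L-4m)+o(1)<0 .
\]
By Estimate \ref{E4}, $s\le\max_{\partial E}s$ on $E$. The closure of $D\setminus E$ lies in a fixed compact subset of $\{u_0>\epsilon\}$, and there $s$ is uniformly bounded by \eqref{YC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $F=(dt+\theta)(\Phi)=f+\theta(Y)$. As $F=-\fg(\Phi,T)/u$, it is constant along the orbits of $Y$. The average of $f$ on each orbit is zero, so $F$ equals the average of $\theta(Y)$. By \eqref{SP}, $|\theta(Y)|\le s$, and $s$ is constant on orbits. Hence $|F|\le s\le C_*$.

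On $\mathcal A\cap D$ we have $\fg(Z,T)=-u(\Omega F+c)$. Since $Z=o(1)$ and $\Omega=o(1)$, it follows that $c=o(1)$. By \eqref{KE}, on all of $D$,
\[
\fg(K,K)=-u\big[(1-c-\Omega F)^2-\Omega^2s^2\big].
\]
This is negative as soon as $2|\Omega|C_*<1-c$, which holds in a small enough neighbourhood. Between $S$ and $\partial D$, the field $K$ is timelike by Proposition \ref{P1}. So $K$ is timelike on the whole exterior.

Finally, $K(t)$ is independent of $t$, and it never vanishes because the slices are spacelike. Each orbit of $K$ projects to a compact subset of $\Sigma\setminus S$, because $\Phi$ is periodic. Hence $t$ is strictly monotone and unbounded in both directions along each orbit, which therefore crosses $\Sigma$ exactly once. By Proposition \ref{P2}, the black hole is static.
\end{proof}

\end{document}
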